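\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{\bf A short proof of the finiteness of\\ integral trees with given nullity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An integral tree is a tree whose adjacency matrix has only integer eigenvalues. Ghorbani, Mohammadian, and Tayfeh-Rezaie showed that only finitely many integral trees have any prescribed nullity $h\geqslant2$. We give a short proof of their theorem by examining the Perron vector within distance two of its largest entry. The proof shows that the largest eigenvalue of such a tree is less than $4h$. We also deduce that the tree has fewer than $32h^3$ vertices.

\vspace{5mm}
\noindent {\bf AMS Mathematics Subject Classification\,(2020):} 05C50, 05C05, 15A18.
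\end{abstract}

\section{Introduction}

Let $G$ be a graph with vertex set $V(G)$, order $n=|V(G)|$, and adjacency matrix $A(G)$. By the {\sl eigenvalues} of $G$ we mean those of $A(G)$, and we list them as $\lambda_1(G)\geqslant\cdots\geqslant\lambda_n(G)$. If they are all integers, then $G$ is {\sl integral}. A {\sl null vector} of $G$ is an element of the kernel of $A(G)$, and the dimension of this kernel is the {\sl nullity} of $G$. We write $P_n$ for the path on $n$ vertices. A {\sl leaf} is a vertex of degree $1$.

The study of integral graphs goes back to Harary and Schwenk \cite{har}. Integral trees exist with every diameter \cite{csi, odd}, but prescribing the nullity is very restrictive. Watanabe \cite{wat} proved that nullity $0$ occurs only for $P_2$. Brouwer \cite{bro} showed that the integral trees with nullity $1$ form a single infinite family of subdivided stars. Ghorbani, Mohammadian, and Tayfeh-Rezaie \cite{gmt} then proved that each nullity $h\geqslant2$ is attained by only finitely many integral trees.

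The proof in \cite{gmt}, which is the only earlier one that we know, has three stages. First, trees with a given number of eigenvalues in $(-1,1)$ are shown to arise from finitely many `reduced' trees by attaching copies of $P_2$. Next, the shape of a hypothetical infinite family is determined by an induction on factorizations of characteristic polynomials. Finally, comparisons with auxiliary trees place $\lambda_1^2$ strictly between two consecutive integers.

In this article, we bound $\lambda_1$ directly for a single tree, looking only at the vertices within distance two of one vertex. This removes the first two stages, and the last becomes a short computation with the eigenvalue equations. From \cite{gmt} we keep the idea of counting eigenvalues in $(-1,1)$ to control the branches other than $P_2$. We also keep the idea of comparing $\lambda_1^2$ with its value for a subdivided star while exploiting the gap between $\lambda_1$ and $\lambda_2$. The proof occupies Sections 2 and 3 and relies only on the textbook facts in Theorem \ref{std}. Section 4 is a supplement which gives a cubic bound on the order.

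\section{Leaves and null vectors}

This section shows how the absence of small nonzero eigenvalues restricts a tree near its leaves. As in \cite{gmt}, we let $m(G)$ count the eigenvalues of $G$ in $(-1,1)$ with multiplicity. For an integral graph, $m(G)$ is just the nullity. A {\sl pendant $P_2$ at} a vertex $v$ of a tree $T$ is a component of $T-v$ isomorphic to $P_2$.

The following facts can be found in \cite[Chapters 1 and 2]{bh}. The first two are the interlacing theorem and the Perron--Frobenius theorem.

\begin{thm}\label{std}
Let $G$ be a graph of order $n$, and let $H$ be obtained from $G$ by deleting $r$ vertices, where $0\leqslant r<n$.
\begin{itemize}
\item[\rm(i)] We have $\lambda_{i+r}(G)\leqslant\lambda_i(H)\leqslant\lambda_i(G)$ for $i=1,\ldots,n-r$. In particular, $m(H)\leqslant m(G)+r$.
\item[\rm(ii)] If $G$ is connected, then $\lambda_1(G)$ is simple, no eigenvalue exceeds it in absolute value, and it is the only eigenvalue with a positive eigenvector, called a {\sl Perron vector}. Moreover, $\lambda_1(H)<\lambda_1(G)$ if $r\geqslant1$.
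\item[\rm(iii)] If $G$ is connected, then its diameter is less than the number of its distinct eigenvalues.
\end{itemize}
\end{thm}

\begin{lem}\label{leaf}
Let $T$ be a tree of order at least $3$ with no nonzero eigenvalue in $(-1,1)$. Then $T$ has a null vector which is nonzero at every leaf.
\end{lem}

\begin{proof}
Put $A=A(T)$, and let $e$ be the characteristic vector of a leaf $b$. Suppose that all null vectors vanish at $b$. Then $e$ is orthogonal to the kernel, so $e=\sum_{|\theta|\geqslant1}y_\theta$ with $Ay_\theta=\theta y_\theta$. Since
$$\sum_{|\theta|\geqslant1}(\theta^2-1)\|y_\theta\|^2=\|Ae\|^2-\|e\|^2=0,$$
only $\theta=\pm1$ can contribute, and hence $A^2e=e$. This is false, as some vertex lies at distance $2$ from $b$. Thus, for each leaf, some null vector is nonzero there. A generic linear combination of these vectors has the required property.
\end{proof}

The next statement appears in \cite[Section 2]{gmt} with an inductive proof. Here it is immediate from Lemma \ref{leaf} and $m(P_1)=1$.

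\begin{cor}\label{one}
Every tree $T$ other than $P_2$ satisfies $m(T)\geqslant1$.
\end{cor}

Part (ii) of the following lemma uses the known fact that the support of a null vector of a tree is an independent set; see \cite{neu, jm}. We include the argument.

\begin{lem}\label{local}
Let $T$ be an integral tree of order at least $3$ with nullity $h$.
\begin{itemize}
\item[\rm(i)] For every $X\subseteq V(T)$, at most $h+|X|$ components of $T-X$ differ from $P_2$.
\item[\rm(ii)] If there is a pendant $P_2$ at $v$ and $u$ is a neighbor of $v$, then $u$ is not a leaf and there is no pendant $P_2$ at $u$.
\end{itemize}
\end{lem}

\begin{proof}
By Corollary \ref{one}, each component counted in (i) contributes at least $1$ to $m(T-X)$. By interlacing, $m(T-X)\leqslant h+|X|$. This proves (i).

For (ii), take the null vector $z$ of Lemma \ref{leaf}, and let $Z$ be its support. Since $A(T)z=0$, no vertex has exactly one neighbor in $Z$. So the forest induced on $Z$ has no leaf, and therefore no edge. Now $Z$ contains every leaf of $T$. It also contains every vertex $w$ with a pendant $P_2$, because the leaf $b$ of that $P_2$ satisfies $z(w)+z(b)=0$. Hence $v\in Z$ and $u\notin Z$, which gives (ii).
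\end{proof}

\section{Finiteness of integral trees with nullity at least two}

In this section we bound the largest eigenvalue in terms of the nullity, and the main theorem follows. We first show that integrality prevents the Perron vector from rising in two directions at a vertex. The use of the components of $T-u$ to estimate $\lambda_2(T)$ is classical; see Neumaier \cite{neu}.

\begin{lem}\label{rise}
Let $x$ be a Perron vector of an integral tree $T$. Then each vertex $u$ has at most one neighbor $w$ with $x(w)>x(u)$.
\end{lem}

\begin{proof}
Put $\lambda=\lambda_1(T)$. Let $w$ be such a neighbor, let $B$ be the component of $T-u$ containing $w$, and let $y$ be the restriction of $x$ to $B$. Since $uw$ is the only edge leaving $B$ and $x(u)x(w)<x(w)^2\leqslant\|y\|^2$, we have
$$y^{\top}A(B)y=\lambda\|y\|^2-x(u)x(w)>(\lambda-1)\|y\|^2.$$
Thus $\lambda_1(B)>\lambda-1$. Two such neighbors would lie in different components of $T-u$ and give $\lambda_2(T)\geqslant\lambda_2(T-u)>\lambda-1$. This is impossible, since $\lambda_2(T)$ and $\lambda$ are distinct integers.
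\end{proof}

Let $S(d)$ be the tree obtained from the star $K_{1,d}$ by subdividing each edge once. The vector with entries $d$, $\sqrt{d+1}$, and $1$ at distances $0$, $1$, and $2$ from the center is a positive eigenvector, and it gives $\lambda_1^2(S(d))=d+1$. A null vector of $S(d)$ is determined by its value at the center, so the nullity of $S(d)$ is at most $1$.

\begin{thm}\label{radius}
If $T$ is an integral tree with nullity $h\geqslant2$, then $\lambda_1(T)<4h$.
\end{thm}

\begin{proof}
Suppose that $\lambda=\lambda_1(T)\geqslant4h$. Scale a Perron vector $x$ so that its largest entry is $x(v)=1$, and let $d$ be the degree of $v$. Let $U$ be the set of neighbors of $v$ that do not lie in a pendant $P_2$ at $v$. Let $W$ be the set of vertices other than $v$ with a neighbor in $U$, and put $\sigma=\sum_{w\in W}x(w)$.

We first bound $|W|$. Lemma \ref{local}(i) gives $|U|\leqslant h+1$, while the eigenvalue equation at $v$ gives $d\geqslant\lambda>h+1$. So there is a pendant $P_2$ at $v$, and Lemma \ref{local}(ii) applies to all neighbors of $v$. The vertices of $W\cup\{v\}$ lie in distinct components of $T-U$. None of these components is $P_2$, since the one containing $v$ has order at least $3$ and no vertex of $U$ has a pendant $P_2$. By Lemma \ref{local}(i) again, $|W|+1\leqslant h+|U|$, and so
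\begin{equation}\label{few}
|W|\leqslant2h.
\end{equation}

Next we show that $\sigma>1$. No neighbor of $v$ is a leaf, so $T$ contains $S(d)$ as an induced subgraph. Also $T\neq S(d)$, since $h\geqslant2$. Hence $\lambda^2>d+1$, and integrality gives $\lambda^2\geqslant d+2$. If $ab$ is a pendant $P_2$ at $v$ with leaf $b$, then $\lambda x(b)=x(a)$ and $\lambda x(a)=1+x(b)$, so $x(b)=1/(\lambda^2-1)$. The equation $A(T)^2x=\lambda^2x$ at $v$ therefore reads
$$\lambda^2=d+\frac{d-|U|}{\lambda^2-1}+\sigma.$$
The fraction is less than $1$ and $\lambda^2\geqslant d+2$. Thus $\sigma>1$.

Finally, let $w\in W$, and let $u$ be its neighbor in $U$. If $x(w)>x(u)$, then also $x(v)>x(u)$, contrary to Lemma \ref{rise}. So the eigenvalue equation at $u$ yields
$$\lambda x(w)\leqslant\lambda x(u)\leqslant1+\sigma<2\sigma.$$
Summing over $w\in W$ and using \eqref{few}, we obtain $\lambda\sigma<4h\sigma$, a contradiction.
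\end{proof}

We can now derive the theorem of \cite{gmt}. The remaining step is the standard argument, going back to Cvetkovi\'c \cite{cve}, that there are finitely many connected integral graphs of bounded degree.

\begin{thm}\label{main}
For each integer $h\geqslant2$, the number of integral trees with nullity $h$ is finite.
\end{thm}

\begin{proof}
Let $T$ be such a tree. By Theorem \ref{radius}, its eigenvalues are integers in $(-4h,4h)$. So its diameter is less than $8h$ by Theorem \ref{std}(iii). Its degrees are the diagonal entries of $A(T)^2$, and hence are at most $\lambda_1^2(T)<16h^2$. Only finitely many trees satisfy these two bounds.
\end{proof}

\section{The order of integral trees with nullity $h$}

The proof of Theorem \ref{main} is complete, but the bound on the order that it provides is superexponential in $h$. In this section we replace it by a cubic one. We combine Theorem \ref{radius} with the method used in \cite[Section 4]{gmt} for nullities up to $3$, namely a trace count together with the following theorem of Parter \cite{par} and Wiener \cite{wie}.

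\begin{thm}\label{pw}
If $\theta$ is an eigenvalue of a tree $T$ with multiplicity $\mu\geqslant2$, then for some vertex $v$ it is an eigenvalue of $T-v$ with multiplicity $\mu+1$.
\end{thm}

Let $k(G)$ count the eigenvalues of $G$ greater than $1$ with multiplicity. Recall that the spectrum of a forest is symmetric about $0$. Taking the trace of $A(T)^2$ then shows that the squares of the positive eigenvalues of a tree $T$ of order $n$ add up to $n-1$.

\begin{lem}\label{large}
If a forest $F$ has no eigenvalue in $(1,2)$, then $k(F)\leqslant m(F)$.
\end{lem}

\begin{proof}
We use induction on the order $n$ of $F$. Both sides are additive over components, so we may assume that $F$ is a tree. Put $k=k(F)$ and $m=m(F)$, and let $\mu$ be the multiplicity of the eigenvalue $1$. Then $n=2k+2\mu+m$. If $\mu\leqslant1$, then $4k+\mu\leqslant n-1$ gives $2k\leqslant m$.

If $\mu\geqslant2$, take $v$ as in Theorem \ref{pw} with $\theta=1$. By interlacing, $\lambda_i(F-v)\geqslant2$ for $i<k$ and $\lambda_i(F-v)<1$ for $i>k+\mu$. So the $\mu+1$ eigenvalues of $F-v$ equal to $1$ occupy exactly the positions $k,\ldots,k+\mu$. It follows that $F-v$ has no eigenvalue in $(1,2)$, that $k(F-v)=k-1$, and that
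$$m(F-v)=(n-1)-2(k+\mu)=m-1.$$
The induction hypothesis now gives $k\leqslant m$.
\end{proof}

\begin{thm}\label{order}
An integral tree with nullity $h\geqslant2$ has fewer than $32h^3$ vertices.
\end{thm}

\begin{proof}
Let $T$ be such a tree, of order $n$. It has $(n-h)/2$ positive eigenvalues, and at most $h$ of them differ from $1$ by Lemma \ref{large}. By Theorem \ref{radius},
$$\frac n2\leqslant(n-1)-\frac{n-h}{2}=\sum_{\lambda_i(T)>0}\big(\lambda_i^2(T)-1\big)<h\cdot16h^2,$$
and the result follows.
\end{proof}

We do not claim that these bounds are sharp. When $h+1$ is a perfect square, the star $K_{1,h+1}$ is integral with nullity $h$ and largest eigenvalue $\sqrt{h+1}$. This suggests asking whether the bound $4h$ in Theorem \ref{radius} can be replaced by $O(\sqrt h)$. If so, the proof of Theorem \ref{order} would give a quadratic bound on the order.

\end{document}
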